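\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\phenjax}{\texttt{phenjax}}
\newcommand{\phenomxpy}{\texttt{phenomxpy}}
\newcommand{\phentax}{\texttt{phentax}}
\newcommand{\jax}{\textsc{jax}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The IMRPhenomT waveform family at a cost per sample independent of modes and precession}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an algorithm that generates the time-domain models IMRPhenomT, THM, TP and TPHM, with NNLO precession angles, without evaluating them at every sample as the \phenjax{} code does. For $N$ inspiral samples, a relative error $\eps$ and any fixed $p\ge2$, it evaluates the closed-form expressions $O(\ln N\ln(N/\eps))$ times and sums the modes $O(\eps^{-1/p}N^{1-\sigma})$ times. Both polarizations then follow from $p$ multiply-adds per sample, with static array shapes. When the grid resolves the merger, $\sigma=3/8$, and we prove that this trade-off is optimal among linear schemes with a fixed local basis. For signals that are not oversampled, such schemes save at most a constant factor. We overcome this limit by interpolating along strides close to a multiple of the orbital period, which gives $\sigma=1/4$ for aligned spins and $\sigma=1/5$ with precession. The error bound is explicit and extends to the full LISA response. For the long LISA benchmark of \phenjax, under a stated assumption on the bandwidth, it reduces the number of mode sums by a factor of 13 to 20 at $\eps=10^{-12}$. All results are error bounds and operation counts; we report no timings.
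\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The analysis of a compact binary coalescence requires millions of waveforms, and for the Laser Interferometer Space Antenna (LISA) or the Einstein Telescope each of them can contain millions of time samples. The work spent on one sample therefore sets the cost of a time-domain model.

The IMRPhenomT family \cite{EstellesTP,EstellesTHM,EstellesTPHM} is given in closed form and runs on GPUs through \phenomxpy{} \cite{xpy}, \phentax{} \cite{tax} and \phenjax{} \cite{Begnoni}. For the last of these, Begnoni reports a speed-up of 20 to 30 over \phenomxpy{} on batches of precessing events. He also finds that long signals are dominated by a term proportional to the number of samples, which batching does not remove. His kernel variants lower its coefficient about five times. Each sample still requires the frequency, the amplitudes, the Euler angles and a sum over modes, and the static shapes of \jax{} add padding. Multibanding is left there as future work.

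Several methods avoid part of this work. Amplitudes and phases can be splined from a sparse grid \cite{FEW}, and so can the modulation due to the LISA response \cite{TDIfly,Cornish26}. Recovering the time series then still takes one mode sum per sample. Multirate methods \cite{LLOID}, the time-domain counterpart of multibanding \cite{Vinciguerra,Morisaki}, use a number of points proportional to the number of cycles, so they help only if the signal is oversampled. The response can be simplified at low frequency \cite{Valencia}. Finally, heterodyned \cite{Sharma} and time-frequency \cite{Cornish26} likelihoods never form the time series. They solve a different problem from the one benchmarked in Ref.~\cite{Begnoni} and studied here, which is to produce all the samples.

In this work, we show that the leading cost per sample can be made independent of the modes and of precession, whether or not the signal is oversampled (Theorem~\ref{thm:main}). Table~\ref{tab:methods} compares the counts with those of earlier methods. We also prove two matching lower bounds (Theorems~\ref{thm:runs} and~\ref{thm:evals}).

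\begin{table}[b]
\caption{Growth of the work needed for $N$ inspiral samples at an error that is a fixed power of $1/N$. Logarithms are omitted next to powers of $N$. The last column refers to a bounded number of samples per cycle; its two final entries are for aligned and precessing spins.}
\label{tab:methods}
\footnotesize\setlength{\tabcolsep}{2pt}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Closed-form & \multicolumn{2}{c}{Mode sums}\\
Method & evaluations & $\Delta t\sim M$ & near Nyquist\\
\hline
Direct \cite{Begnoni} & $N$ & $N$ & $N$\\
Splines \cite{FEW,TDIfly} & sparse & $N$ & $N$\\
Multirate & one per sum & $N^{5/8}$ & $N$\\
This work & $\ln^2N$ & $N^{5/8}$ & $N^{3/4}$, $N^{4/5}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The tools are classical. We use Chebyshev interpolation \cite{Trefethen}, and the exponent $5/8$ is the cycle count behind multirate methods. Interpolation from one period to the next is used in sound synthesis, where wavetables avoid a sum over harmonics \cite{Wavetable} and Thielemann interpolates between samples one rounded period apart \cite{Thielemann}. Splitting an interval into arithmetic progressions on which a phase varies slowly is a device from number theory \cite{Roth,Gowers}. To our knowledge, the new elements are the use of such progressions to generate gravitational waveforms, the error and cost bounds for the IMRPhenomT ansatz, and the lower bounds for this problem.

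Section~\ref{sec:design} specifies the models and the algorithm. Section~\ref{sec:results} proves the bounds and applies them to LISA. Section~\ref{sec:conclusions} summarizes the results and their limits.

\section{Motivations and structure}
\label{sec:design}

\subsection{Models and units of work}
\label{sec:models}

We set $G=c=1$ and measure all times, including the total mass $M$, in units of the sampling interval $\Delta t$. Samples lie at integer $t$, a prime denotes $d/dt$, and $\tau=t_0-t$ is the time to merger. In the inspiral, the complex strain $h=h_+-ih_\times$ is, up to a constant factor \cite{EstellesTHM,EstellesTPHM},
\begin{align}
h(t)&=\sum_{|m|\le m_*}F_m(t)\,e^{-im\phi(t)},\label{eq:h}\\
F_m&=\sum_{\ell,m'}Y_{\ell m'}\,e^{-im'\alpha}d^{\ell}_{m'm}(\beta)\,e^{-im\gamma}H_{\ell m}.\label{eq:F}
\end{align}
Here $\phi$ is the orbital phase, $\ell\le m_*=5$, and $H_{\ell,-m}=(-1)^\ell H^*_{\ell m}$ at real times. The constants $Y_{\ell m'}$ are spin-weighted harmonics of the line of sight. For aligned spins the Euler angles $\alpha,\beta,\gamma$ vanish.

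Let $\eta$ be the symmetric mass ratio, $\theta=(\eta\tau/5M)^{-1/8}$, $\omega=\phi'$ and $v=(M\omega)^{1/3}$. The inspiral ansatz \cite{EstellesTHM} and the next-to-next-to-leading-order (NNLO) angles \cite{XPHM} have the form
\begin{subequations}\label{eq:ansatz}
\begin{align}
M\omega&=\tfrac18\theta^3\,[1+\theta\,\mathcal P_\omega(\theta,\theta\ln\theta)],\label{eq:omega}\\
H_{\ell m}&=v^2\,\mathcal P_{\ell m}(v,v\ln v),\\
\alpha&=\textstyle\sum_{i=-3}^{1}\alpha_iv^i+\alpha_{\log}\ln v,\\
\beta&=\arg(u+iS_\perp),\\
u&=(\eta/v)\,[1+v\,\mathcal P_u(v,v\ln v)]+S_\parallel,
\end{align}
\end{subequations}
and $\gamma$ has the same form as $\alpha$. The spin components $S_\parallel,S_\perp$ are constant and the $\mathcal P$ are polynomials of fixed degree. Only the $\mathcal P_{\ell m}$ are complex, and we normalize $\mathcal P_{22}(0,0)=1$. Thus $v^2$ is the size of the dominant mode.\footnote{The proofs are unchanged if $H_{22}$ is replaced by its modulus, which is analytic for small $v$. A version that joins two expressions of this form needs one more break point in Sec.~\ref{sec:panels}.}

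We never use the values of the calibrated coefficients. We only assume that they are bounded and that $\eta$ is bounded away from zero. The letters $C$ and $c$ denote positive constants, possibly different at each occurrence, that depend on these bounds, on the degrees and on $m_*$. We write $x\asymp y$ for $cy\le x\le Cy$.

We call $\phi,\omega,\alpha,\beta,\gamma$ and $H_{\ell m}$ the \emph{slow functions}, and we distinguish three units of work. A \emph{closed-form evaluation} computes the slow functions at one time. A \emph{mode sum} computes Eqs.~\eqref{eq:h} and~\eqref{eq:F} from their values. A \emph{multiply-add} computes $z\pm xy$ for real numbers. We count floating-point operations, and the error bounds refer to exact arithmetic.

The algorithm treats the samples with $\tau\ge\tau_*=C_*M$, where $C_*$ is a constant fixed in Lemma~\ref{lem:model}. Their number is $N\ge2$. The late inspiral, merger and ringdown contain $O(1+M)$ samples, however long the signal is, and are evaluated directly.

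\subsection{Panels}
\label{sec:panels}

The slow functions vary on the scale $\tau$, with one exception. The angle $\beta$ can change arbitrarily fast where $u$ crosses zero, as in transitional precession. We show below that this happens at most once for $\tau\ge\tau_*$. Let $\tau_\times$ be that zero, or $\tau_*$ if there is none, and put
\begin{equation}
\rho=\min(\tau,|\tau-\tau_\times|).
\end{equation}
For aligned spins we put $\rho=\tau$.

Starting at the earliest unassigned sample, we form a \emph{panel} of
\begin{equation}
\lambda=\max(1,\lfloor\kappa\rho/2\rfloor)
\label{eq:panel}
\end{equation}
consecutive samples, with $\kappa$ from Lemma~\ref{lem:model}, and repeat. The last panel may be shorter. A panel of one sample is evaluated directly. On every other panel, the slow functions are evaluated at $P$ Chebyshev nodes and replaced by their interpolants. These cost $O(P)$ operations per point with the barycentric formula \cite{Trefethen}.

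\subsection{Tiles}
\label{sec:tiles}

A \emph{tile} is a set of $L\ge2$ samples in arithmetic progression,
\begin{equation}
t=n_0+sj,\qquad j=0,\dots,L-1,
\end{equation}
with stride $s$. A window of $sL$ consecutive samples is the disjoint union of $s$ interleaved tiles.

For any integer $k$, define a function of a continuous variable $j$ by
\begin{equation}
g(j)=\sum_mF_m(n_0+sj)\,e^{-im[\phi(n_0+sj)-2\pi kj]}.
\label{eq:g}
\end{equation}
At integer $j$ it equals $h(n_0+sj)$ exactly. At any other $j$ it costs one mode sum, with a shifted orbital phase. Its harmonics have frequencies $m(s\omega-2\pi k)$. If $s$ samples span almost exactly $k$ orbits, all of them are slow at once, and one polynomial approximates their sum.

On each panel we put
\begin{equation}
\Lambda=\lambda^\sigma,\qquad L=\lfloor c_0\,\eps^{1/p}\Lambda\rfloor,
\label{eq:L}
\end{equation}
where $c_0\le1/2$ is a small constant and
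\begin{equation}
\sigma=\begin{cases}
3/8&\text{if }\Delta t\le10M,\\
1/4&\text{otherwise, for T and THM},\\
1/5&\text{otherwise, for TP and TPHM}.
\end{cases}
\label{eq:sigma}
\end{equation}
Any other constant could replace 10.

If $L\le p$, each sample of the panel gets its own mode sum. Otherwise we fill the panel with consecutive windows. For $\sigma=3/8$ we take $s=1$ and $k=0$. In the other cases, $k/s$ is the last continued-fraction convergent of $\omega/2\pi$ with $s\le\Lambda$, where $\omega$ is taken at the start of the window. It is found in $O(\ln\lambda)$ steps and satisfies Dirichlet's inequality
\begin{equation}
|s\omega-2\pi k|\le2\pi/\Lambda.
\label{eq:dirichlet}
\end{equation}
When the next window does not fit in the panel, each remaining sample gets its own mode sum.

On each tile we write $j=(L-1)(x+1)/2$ and interpolate $g$ at the $p$ zeros of the Chebyshev polynomial $T_p(x)$. This takes $p$ mode sums, and $2p^2$ multiply-adds to obtain the complex coefficients of the interpolant $q(x)=\sum_{r<p}q_rT_r(x)$.

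\subsection{Final kernel and static shapes}
\label{sec:kernel}

The samples of a tile come in pairs $\pm x$. We write $q(\pm x)=q_{\rm e}\pm x\,q_{\rm o}$, with
\begin{equation}
\begin{split}
q_{\rm e}&=q_0+q_2T_2(x)+q_4T_4(x)+\dots,\\
q_{\rm o}&=q_1+q_3T_3(x)/x+q_5T_5(x)/x+\dots.
\end{split}
\end{equation}
The real factors depend only on $p$ and $L$. They are tabulated once per panel in $O(pL)$ operations. For one polarization, the two sums take $p-2$ multiply-adds and the two outputs take two more. The central sample of an odd tile takes at most $p/2$. Both polarizations together therefore cost at most $p$ multiply-adds per sample. This kernel contains no transcendental function and no reference to the model.

Each stage processes a list of items of fixed size, such as nodes or tiles. The lists of all events in a batch can be concatenated and consumed in chunks of fixed shape, by a loop whose trip count is set at run time. The outputs go to one flat buffer, with an offset per event. For given $p$ and $P$, one compiled program thus serves every population that fits in the buffers, and no event is extended to the length of another.

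If the final kernel runs on blocks of $b$ tiles by $b$ pairs, a panel with $n_{\rm t}$ tiles is padded by at most $b(n_{\rm t}+L+b)$ pairs. For fixed $b$, this work is absorbed in the lower-order term of Theorem~\ref{thm:main}.

\section{Results}
\label{sec:results}

\subsection{Accuracy with respect to the closed-form model}
\label{sec:accuracy}

For $R>1$, let $E_R$ be the interior of the ellipse with foci $\pm1$ and semi-axes $(R\pm R^{-1})/2$. We use the following standard estimate.

\begin{lemma}\label{lem:cheb}
If $f$ is holomorphic in $E_R$ with $|f|\le B$, its interpolant at the zeros of $T_p$ has error at most $4BR^{1-p}/(R-1)$ on $[-1,1]$. Errors in the node values are amplified by at most $2p$.
\end{lemma}

\begin{proof}
The $r$th Chebyshev coefficient of $f$ is at most $2BR^{-r}$ in modulus (Theorem~8.1 of Ref.~\cite{Trefethen}). On the nodes, each $T_r$ coincides with $0$ or with $\pm T_{r'}$ for some $r'<p$. The error is therefore at most $2\sum_{r\ge p}2BR^{-r}$. For the last claim, each of the $p$ coefficients of an interpolant is at most twice the largest node value in modulus.
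\end{proof}

The \emph{ellipse of a tile} is the set of complex times $z=n_0+s(L-1)(x+1)/2$ with $x\in E_R$. The next bound holds for any signal of the form~\eqref{eq:h}.

\begin{proposition}\label{prop:tile}
Let $\phi$ and the $F_m$ be holomorphic on the ellipse of a tile, with $\phi$ real at real times, and suppose that there
\begin{equation}
\sum_m|F_m(z)|\le Ae^{\mu|\im z|},\quad|s\phi'(z)-2\pi k|\le\nu.
\label{eq:hyp}
\end{equation}
Put $\Omega=m_*\nu+s\mu$ and $w=\Omega(L-1)/2$. Then, at every sample of the tile,
\begin{equation}
|q-h|\le\frac{4A\,R^{1-p}}{R-1}\exp\!\Big[\frac w2\Big(R-\frac1R\Big)\Big].
\label{eq:bound}
\end{equation}
\end{proposition}

\begin{proof}
The phase $\psi=\phi(n_0+sj)-2\pi kj$ is real for real $j$, and $|d\psi/dj|\le\nu$. Integrating along a vertical segment gives $|\im\psi|\le\nu|\im j|$. Since $\im z=s\im j$, Eq.~\eqref{eq:g} gives
\[
|g|\le Ae^{\Omega|\im j|}=Ae^{w|\im x|}.
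\]
On $E_R$ we have $|\im x|\le(R-R^{-1})/2$, and Lemma~\ref{lem:cheb} applies.
\end{proof}

The first hypothesis can be read from the slow functions. A Wigner matrix is a product of three exponentials of Hermitian generators of norm $\ell$, and $\sum_{m'}|Y_{\ell m'}|^2=(2\ell+1)/4\pi$. Hence, at complex times,
\begin{equation}
\sum_m|F_m|\le e^{m_*I}\sum_{\ell,m}\sqrt{\frac{2\ell+1}{4\pi}}\,|H_{\ell m}|,
\label{eq:wigner}
\end{equation}
where $I=|\im\alpha|+|\im\beta|+|\im\gamma|$. We now bound these functions for the IMRPhenomT family.

\begin{lemma}\label{lem:model}
There are constants $C_*$ and $\kappa\le1/4$ with the following property. Let $t$ be real with $\tau\ge C_*M$ and $\rho>0$, and let $\omega,v,\rho$ denote values at $t$. Then
\begin{equation}
\omega\asymp M^{-5/8}\tau^{-3/8},\qquad\omega\tau\asymp v^{-5}.
\label{eq:scales}
\end{equation}
On the disc $|z-t|\le\kappa\rho$ the slow functions are holomorphic, $|v(z)|\asymp v$, and
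\begin{gather*}
|\phi'|\le C\omega,\quad|\phi''|\le C\omega/\tau,\quad|H_{\ell m}|\le Cv^2,\\
|\alpha'|+|\gamma'|\le C\omega v^2,\quad|\beta(z)-\beta(t)|\le\ln2.
\end{gather*}
In particular, the first bound of Eq.~\eqref{eq:hyp} holds on this disc with $A=Cv^2$ and $\mu=C\omega v^2$. For aligned spins it holds with $\mu=0$.
\end{lemma}

\begin{proof}
On $|z-t|\le\tau/2$ the function $\theta(z)$ is holomorphic, has modulus comparable to $\theta(t)$, and satisfies $|\arg\theta|\le\pi/48$. It is uniformly small if $C_*$ is large. The bracket in Eq.~\eqref{eq:omega} is then $1+O(\theta)$, so $v=\frac12\theta\,[1+O(\theta)]$ and $\ln v$ are holomorphic. This gives Eq.~\eqref{eq:scales}, together with $\phi'=O(\omega)$, $H_{\ell m}=O(v^2)$ and $\alpha,\gamma=O(v^{-3})$ up to additive constants. Cauchy's estimate on $|z-t|\le\tau/4$ gives $\phi''=O(\omega/\tau)$ and $\alpha',\gamma'=O(v^{-3}/\tau)=O(\omega v^2)$.

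In the same way $u=2\eta/\theta+O(1)$, and on the smaller disc
\[
\frac{du}{d\tau}=\frac{\eta}{4\tau\theta}\,[1+O(\theta)].
\]
For large $C_*$, the real function $u$ therefore increases with $\tau$, tends to infinity and has at most one zero. With either definition of $\tau_\times$ we have $|u|\ge|u-u_\times|$, where $u_\times$ is the value at $\tau_\times$. Integrating the derivative over a length $\rho/4$ from $\tau$ towards $\tau_\times$ gives $|u(t)|\ge c\rho/(\tau\theta)$.

On $|z-t|\le\kappa\rho$ we have $|u(z)-u(t)|\le C\kappa\rho/(\tau\theta)$, which is at most $|u(t)|/2$ for small $\kappa$. Both ratios in
\[
2i[\beta(z)-\beta(t)]=\ln\frac{u(z)+iS_\perp}{u(t)+iS_\perp}-\ln\frac{u(z)-iS_\perp}{u(t)-iS_\perp}
\]
then lie within $1/2$ of $1$. Each logarithm is holomorphic with modulus at most $\ln2$, however small $S_\perp$ is. The last claims follow from Eq.~\eqref{eq:wigner}, because the angles are real at real times.
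\end{proof}

\subsection{Cost of a waveform}
\label{sec:cost}

\begin{theorem}\label{thm:main}
Consider $N$ consecutive samples with $\tau\ge\tau_*$ and $\omega\Delta t\le\pi$, for T, THM, or the NNLO version of TP or TPHM. Let $p\ge2$ and $0<\eps\le1/2$, let $\sigma$ be given by Eq.~\eqref{eq:sigma}, and put
\begin{equation}
Q=Cp\,\eps^{-1/p}N^{1-\sigma}.
\end{equation}
The algorithm returns every sample $h(n)$ with error at most $\eps\,v(n)^2$. It uses
\begin{enumerate}
\item $O(\ln N\,\ln(pN/\eps))$ closed-form evaluations;
\item at most $Q$ mode sums;
\item at most $pN$ multiply-adds in the final kernel, and $O(Q[p+\ln(N/\eps)])$ other operations.
\end{enumerate}
The constants do not depend on $N$, $M$, $\Delta t$, $p$ or $\eps$.
\end{theorem}

\begin{proof}
\emph{Number of panels.} Apart from the last one, a panel with length in $[y,2y]$, $y\ge1$, lies within $Cy$ of $\tau=0$ or $\tau=\tau_\times$. The panels are disjoint, so there are at most $C$ of this kind. Summing over dyadic $y\le N$ shows that there are $O(\ln N)$ panels and that
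\begin{equation}
\sum_{\rm panels}\lambda^{1-\sigma}\le CN^{1-\sigma}.
\label{eq:sum}
\end{equation}
The same holds if $\rho$ in Eq.~\eqref{eq:panel} is replaced by a lower bound within two samples of it. Moreover, $\tau_\times$ matters only if it lies within $2N/\kappa$ of the grid. Bisection therefore locates it well enough with $O(\ln N)$ evaluations of $u$.

\emph{Error of a tile.} Fix a panel with $\lambda\ge2$ and apply Lemma~\ref{lem:model} at its first sample. The disc has radius at least $2\lambda$, and $\tau\ge\lambda$. If the panel has tiles, choose $R=\Lambda/L\ge2$. On the ellipse of a tile $|j|\le LR=\Lambda$, so $|z-n_0|\le s\Lambda\le\Lambda^2\le\lambda$. The ellipse is thus inside the disc. We claim that Eq.~\eqref{eq:hyp} holds on it with
\begin{equation}
\Omega\le C/\Lambda.
\label{eq:claim}
\end{equation}

If $\sigma=3/8$, then $s=1$, $k=0$ and $M\ge1/10$. Hence $\Omega\le C\omega\le C\lambda^{-3/8}$, as claimed.

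In the other cases the ellipse lies within $2\Lambda^2$ of the start of the window, and $|\phi''|\le C/\lambda$. Equation~\eqref{eq:dirichlet} and $\Lambda^4\le\lambda$ give
\[
\nu\le\frac{2\pi}{\Lambda}+\frac{Cs\Lambda^2}{\lambda}\le\frac C\Lambda.
\]
For aligned spins $\mu=0$, and the claim follows. With precession $\sigma=1/5$, and Eq.~\eqref{eq:scales} gives
\[
\mu=C\omega v^2\le C\omega^{3/5}\tau^{-2/5}\le C\Lambda^{-2}.
\]
Hence $s\mu\le C/\Lambda$, which completes the proof of Eq.~\eqref{eq:claim}.

The exponent in Eq.~\eqref{eq:bound} is now at most $\Omega LR/4\le C$. The error is at most $Cv^2R^{-p}\le Cc_0^p\,\eps v^2$. Since $c_0^p\le c_0^2$, a choice of $c_0$ independent of $p$ makes it at most $\eps\,v(n)^2/2$.

\emph{Error of the slow functions.} The ellipse $E_4$, scaled to the panel, lies within $2\lambda$ of its first sample. On it, the functions $\omega$ and $H_{\ell m}/v^2$, with $v$ taken at the first sample, and the increments of $\phi,\alpha,\beta,\gamma$ are all bounded by $C\lambda$. By Lemma~\ref{lem:cheb}, their interpolation errors are at most $e=C\lambda4^{-P}$.

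At real times a mode sum then changes by at most $Cev^2$, and an output sample by at most $2pCev^2$. Some $P=O(\ln(pN/\eps))$ makes this smaller than $\eps\,v(n)^2/2$ and also ensures $e\le1/\lambda$. Using the interpolated $\omega$ in Eq.~\eqref{eq:dirichlet} adds at most $se\le1/\Lambda$ to $\nu$, so Eq.~\eqref{eq:claim} still holds. This proves the error bound and item~1.

\emph{Mode sums.} If $L\le p$, then $c_0\eps^{1/p}\Lambda<p+1$, so the $\lambda$ mode sums of the panel number at most $Cp\eps^{-1/p}\lambda^{1-\sigma}$. Otherwise the tiles use at most $p\lambda/L$ mode sums, which obeys the same bound. Fewer than $sL$ samples remain at the end of the panel. This is at most $\Lambda$ if $\sigma=3/8$ and at most $\Lambda^2$ otherwise, hence at most $\lambda^{1-\sigma}$ in all cases. Equation~\eqref{eq:sum} gives item~2.

\emph{Other operations.} Each mode sum needs $O(P)$ operations for its slow functions and $O(p)$ for its share of the coefficients $q_r$. Each window needs $O(\ln N)$ for its stride. The tables cost $O(p\lambda^\sigma)$ per panel, and $\sigma<1-\sigma$. The final kernel was counted in Sec.~\ref{sec:kernel}.
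\end{proof}

Two choices of $p$ are of interest. With $p=2+\lceil\ln(1/\eps)\rceil$, the number of mode sums is $O(N^{1-\sigma}\ln(1/\eps))$, as in Table~\ref{tab:methods}. With $\eps=N^{-a}$ and
\begin{equation}
p=\max\big(2,\lfloor a/\sigma\rfloor+1\big),
\label{eq:pstar}
\end{equation}
$Q$ is smaller than $N$ by a power of $N$. The total cost, including all evaluations and mode sums, is then
\begin{equation}
(p+o(1))\,N\quad\text{operations}.
\label{eq:total}
\end{equation}
For $a<2\sigma$ this is one multiply-add per real number produced. The number of modes enters only the $o(1)$ term. On a grid that resolves the merger the same is true of precession, so TPHM and T have the same leading cost.

\subsection{Lower bounds}
\label{sec:lower}

Here we take a nonspinning, face-on binary with fixed $\eta$. In all four models its strain is a constant multiple of $H_{22}e^{-2i\phi}$. The samples lie at integer $\tau\le N$, and constants may also depend on $p$ and on a reference mass $M_0$.

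\subsubsection{Terms per sample against mode sums}

A \emph{local scheme of order $p$} divides the grid into runs of consecutive samples. It returns $\mathbf b_n\cdot\mathbf c_r$ for the sample $n$ in run $r$. The runs and the vectors $\mathbf b_n\in\mathbb C^p$ are the same for all events, while $\mathbf c_r\in\mathbb C^p$ may depend on the event in any way. This class contains splines of the strain, upsampling filters with $p$ taps and local reduced bases. It also contains our algorithm with $s=1$, run with the $\tau_*$ of the largest mass.

\begin{theorem}\label{thm:runs}
Fix $p$ and $M_0$. For small $\eps$ and large $N$, a local scheme of order $p$ with error at most $\eps v^2$ for all $M\in[M_0,2M_0]$ has at least $c\min(N,\eps^{-1/p}N^{5/8})$ runs.
\end{theorem}

\begin{proof}
Put $\delta=N^{-3/8}$, and let $h_l$ be the strain for the mass $M_0(1+l/p)$, $l=0,\dots,p$. For a sample $n$ with $\tau\in[N/2,N]$, define
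\[
G_l(y)=h_l(n+y/\delta)/h_l(n),\qquad\xi_l=2\omega_l(n)/\delta.
\]
Lemma~\ref{lem:model} and Cauchy's estimate give $\phi''=O(\delta/N)$ and $H_{22}'/H_{22}=O(1/N)$. Hence, for complex $|y|\le2$,
\begin{equation}
G_l(y)=e^{-i\xi_ly}+O(N^{-5/8}).
\label{eq:G}
\end{equation}
By Eq.~\eqref{eq:omega}, $\omega\propto M^{-5/8}\tau^{-3/8}[1+o(1)]$. The $\xi_l$ are therefore bounded and separated from each other by a constant.

Suppose that one run contains $n,n+d,\dots,n+pd$, and put $y_0=d\delta$. The $p+1$ vectors $\mathbf b_{n+jd}$ are linearly dependent. We write the dependence as $\sum_{r=0}^pe_r\Delta^r\mathbf b_n=0$, where $\Delta$ is the forward difference with step $d$ and $\max_r|e_r|=1$. The same combination annihilates the output for every event. The accuracy requirement then gives
\[
\Big|\sum_re_r\Delta^rG_l(0)\Big|\le C\eps,\qquad l=0,\dots,p,
\]
where the step is now $y_0$.

The quotient $\Delta^rG_l(0)/y_0^r$ is an average of the $r$th derivative of $G_l$ over $[0,ry_0]$. By Eq.~\eqref{eq:G} and Cauchy's estimate, for $py_0\le1$ it equals $(-i\xi_l)^r+O(y_0+N^{-5/8})$. If $y_0$ is below a small constant and $N$ is large, this perturbed Vandermonde matrix has a bounded inverse. Thus $\max_r|e_r|y_0^r\le C_1\eps$, which implies $y_0^p\le C_1\eps$.

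Now choose $d=\lfloor(C_1\eps)^{1/p}/\delta\rfloor+1$. Then $y_0$ is small, but $y_0^p>C_1\eps$, a contradiction. No run contains more than $pd$ samples with $\tau\in[N/2,N]$, so there are at least $N/(2pd)$ runs.
\end{proof}

This matches Theorem~\ref{thm:main} in both $N$ and $\eps$. In particular, $o(N)$ runs at $\eps=N^{-a}$ require $p>8a/3$. For $\sigma=3/8$ and $a\ge3/8$, the order~\eqref{eq:pstar} is therefore exactly the smallest possible in this class.

The argument also shows why strides are needed. Let $M_0\propto N^{-3/5}$, so that $2\omega$ stays between a positive constant and $\pi$ for $\tau\in[N/2,N]$. For $0\le j\le p$ we then have
\[
h_l(n+j)/h_l(n)=e^{-2ij\omega_l(n)}+O(1/N).
\]
This is again a perturbed Vandermonde matrix with separated nodes, so a run containing $p+1$ of these samples forces $\eps\ge c$. Below that error, every local scheme of order $p$ needs at least $N/(2p)$ runs. Our algorithm needs only $O(\eps^{-1/p}N^{3/4})$ mode sums for the same signals.

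\subsubsection{Closed-form evaluations}

The algorithm uses only values of the amplitudes and the bounds of Lemma~\ref{lem:model}. Theorem~\ref{thm:main} therefore still holds if $H_{22}$ is multiplied by an unknown factor $1+f(\tau)/2$, with $f$ holomorphic and $|f|\le1$ for $\operatorname{Re}\tau>0$. For this larger class, item~1 is optimal. The proof uses products of the type introduced in rational approximation by Newman \cite{Newman}.

\begin{theorem}\label{thm:evals}
Fix $M=M_0$ and $a>0$, and let $\eps=N^{-a}$. Suppose that a deterministic algorithm learns $f$ only through values at real times and has error at most $\eps v^2$ for every such $f$. For large $N$ it needs at least $ca\ln^2N$ values.
\end{theorem}

\begin{proof}
Let $\tau_1,\dots,\tau_K>0$ be the points queried when $f=0$. We may assume $K\le\sqrt N$. The admissible function
\[
f(\tau)=\prod_{i=1}^K\frac{\tau-\tau_i}{\tau+\tau_i}
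\]
gives the same answers and hence the same output. Therefore $|f(n)|\le C\eps$ at all integers $n\in[\sqrt N,N]$.

Let $J$ contain those integers at distance at least 1 from every $\tau_i$. Each point excludes at most two integers, so $\sum_{n\in J}1/n\ge\frac12\ln N-C$. For any $x>0$,
\[
\sum_{n\ge1,\ |n-x|\ge1}\frac1n\ln\frac{n+x}{|n-x|}\le C.
\]
Indeed, the terms with $n\le x/2$ are $O(1/x)$ and those with $n\ge2x$ are $O(x/n^2)$. The others sum to at most $(4/x)\int_0^x\ln(3x/y)\,dy=4(1+\ln3)$. Applying this to each $\tau_i$ gives
\[
\Big(\frac{\ln N}2-C\Big)\ln\frac1{C\eps}\le\sum_{n\in J}\frac1n\ln\frac1{|f(n)|}\le CK,
\]
which proves the claim.
\end{proof}

\subsection{Comparison with \phenjax{} on a LISA population}
\label{sec:lisa}

Proposition~\ref{prop:tile} has no hidden constants, so it also gives counts at a finite length. Take $s=1$ and $k=0$, and call the closed-form model directly at the tile nodes. By Eq.~\eqref{eq:wigner}, on each panel one may use
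\begin{align}
A&=\sum_{\ell,m}\sqrt{(2\ell+1)/4\pi}\,\sup|H_{\ell m}|,\\
\Omega&=5\,\big[\sup|\phi'|+\sup(|\alpha'|+|\beta'|+|\gamma'|)\big].
\end{align}
The suprema run over the ellipses of its tiles. They involve only slow functions and can be bounded with complex interval arithmetic.

Choose $(p,R,w)$ so that the bound~\eqref{eq:bound} is below $\eps A$. Use tiles of $\lfloor2w/\Omega\rfloor+1$ samples, with one shorter tile at the end of each panel. Let there be $n_{\rm p}$ panels and $n_{\rm d}$ directly evaluated samples, and let $\bar\Omega$ be the mean of $\Omega$ over the $N$ tiled samples. The number of calls is then at most
\begin{equation}
Q_0=p\,\Big(\frac{N\bar\Omega}{2w}+n_{\rm p}\Big)+n_{\rm d}.
\label{eq:count}
\end{equation}

The long benchmark of Ref.~\cite{Begnoni} has $M=10^5M_\odot$, $f_{\min}=1.2$~mHz, $\Delta t=1$~s and $4.04\times10^6$ samples. At leading order, the mean of $5\omega$ per sample is $8\pi f_{\min}\Delta t=0.030$. Table~\ref{tab:lisa} evaluates Eq.~\eqref{eq:count} under the assumptions $\bar\Omega\le0.04$ and $n_{\rm p}\le200$, with the merger window $n_{\rm d}=16384$ of that reference. The margin of one third on $\bar\Omega$ allows for higher orders, precession and the suprema. We have not checked it for the calibrated coefficients. A larger $\bar\Omega$ would raise the count and leave the error bound intact.

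\begin{table}[t]
\caption{Values of Eqs.~\eqref{eq:bound} and~\eqref{eq:count} for $N=4.04\times10^6$, under the assumptions in the text. The error is relative to $A$. The last column counts multiply-adds per sample for both polarizations, including the coefficients $q_r$ and excluding the stored tables. These are calculated bounds, not measurements.}
\label{tab:lisa}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{crrrrrr}
Error & $p$ & $R$ & $w$ & $Q_0/10^5$ & $N/Q_0$ & Mult.-adds\\
\hline
$10^{-12}$ & 16 & 16 & 1.9 & 7.01 & 5.7 & 22\\
$10^{-12}$ & 32 & 6 & 9.6 & 2.93 & 13.8 & 37\\
$10^{-12}$ & 64 & 4 & 31.6 & 1.93 & 20.9 & 70\\
$10^{-7}$ & 16 & 8 & 3.9 & 3.52 & 11.5 & 19\\
$10^{-7}$ & 32 & 4 & 14.1 & 2.07 & 19.5 & 36\\
\end{tabular}
\end{ruledtabular}
\end{table}

The two error levels are comparable to those reported for the double-precision and mixed-precision variants of \phenjax. If one call costs $W$ operations, the second row replaces $W$ per sample by $W/13.8+37$, apart from the setup of the panels. The routine called at the nodes is arbitrary, so the reduction in calls applies equally to the optimized kernels of Ref.~\cite{Begnoni}. It also applies to a spline-based generator, whose own error is then amplified as in Lemma~\ref{lem:cheb}.

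\subsection{LISA response}
\label{sec:response}

In the pipeline of Ref.~\cite{Begnoni}, the response and the inner product together cost at least as much as the waveform. The response can be tiled in the same way. Without any low-frequency or equal-arm approximation, a time-delay interferometry channel has the form \cite{Cornish26}
\begin{equation}
X(t)=\sum_i c_i(t)\,h_i\big(t-d_i(t)\big),
\label{eq:tdi}
\end{equation}
where each $h_i$ is $h_+$ or $h_\times$. We apply the phase shift of Eq.~\eqref{eq:g} to every term.

\begin{proposition}\label{prop:tdi}
On the ellipse of a tile, let $c_i$ and $d_i$ be holomorphic and real at real times, with $\sum_i|c_i|\le B$ and $|d_i'|\le\zeta$. Suppose that the hypotheses of Proposition~\ref{prop:tile} and $|\phi'|\le\bar\omega$ hold at all retarded times $z-d_i(z)$. Then Eq.~\eqref{eq:bound} holds for $X$, with $A$ replaced by $BA$ and $\Omega$ by $\Omega+\zeta s(m_*\bar\omega+\mu)$.
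\end{proposition}

\begin{proof}
Each polarization has the form~\eqref{eq:h}. Up to a factor of unit modulus, its envelopes are $[F_m(z)\pm F_{-m}(z^*)^*]/2$, which obey the same bound. For $z_i=z-d_i(z)$ we have $|\im z_i|\le(1+\zeta)|\im z|$ and
\[
\Big|s\frac{d}{dz}\phi(z_i)-2\pi k\Big|\le\nu+\zeta s\bar\omega.
\]
Bound each term of Eq.~\eqref{eq:tdi} as in the proof of Proposition~\ref{prop:tile}, add the bounds, and apply Lemma~\ref{lem:cheb}.
\end{proof}

For $s=1$ and $k=0$, the bandwidth only grows by the factor $1+\zeta$. For LISA, $\zeta$ is of the order of the spacecraft speed, $10^{-4}$. The delayed sum is therefore needed at essentially the same fraction of times as in Table~\ref{tab:lisa}, and the final kernel costs $p/2$ multiply-adds per sample and channel.

The error is relative to $BA$, the size of the terms before they cancel, so $\eps$ must be lowered by the suppression factor of the channel to obtain a given relative accuracy. For tabulated orbits, tiles must not cross a break point of $c_i$ or $d_i$.

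\section{Conclusions}
\label{sec:conclusions}

We have shown that the per-sample term that limits \phenjax{} on long signals need not contain the waveform model. At an error $N^{-a}$, the closed forms are needed $O(\ln^2N)$ times and the modes are summed at a vanishing fraction of the samples. The remaining work is the $p$ multiply-adds per sample of Eq.~\eqref{eq:total}. On grids that resolve the merger, the trade-off between $p$ and the number of mode sums is optimal among local schemes. Strided tiles keep the number of mode sums sublinear near the Nyquist rate, where no local scheme of fixed order can.

The results have three limits. First, we have not implemented the algorithm. Its wall time will also depend on launches, indexing, memory traffic and the serial choice of strides, and short, launch-dominated signals may gain nothing. Second, the exponents $3/4$ and $4/5$ are asymptotic. We have neither optimized their constants nor proved them optimal. Third, Theorem~\ref{thm:main} covers the NNLO angles used in the main benchmarks of Ref.~\cite{Begnoni}, but not the multiple-scale or numerically integrated ones. Propositions~\ref{prop:tile} and~\ref{prop:tdi} apply to those wherever their hypotheses hold, and an analogue of Lemma~\ref{lem:model} is the missing step.

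\section*{Data availability}
No data were generated and no code was run. All timings mentioned are quoted from Ref.~\cite{Begnoni}.

\section*{AI declaration}
The text and the proofs were produced by an AI model.

\begin{thebibliography}{99}
\bibitem{EstellesTP} H.~Estell\'es \emph{et al.}, arXiv:2004.08302.
\bibitem{EstellesTHM} H.~Estell\'es \emph{et al.}, arXiv:2012.11923, Sec.~II\,B.
\bibitem{EstellesTPHM} H.~Estell\'es \emph{et al.}, arXiv:2105.05872, Sec.~II.
\bibitem{xpy} C.~Garc\'ia-Quir\'os, \emph{phenomxpy: A Python implementation of the IMRPhenomT waveform models for CPU and GPU}, arXiv:2612.32162.
\bibitem{tax} A.~Santini, D.~Bandopadhyay and J.~Gair, \emph{Phentax: A JAX implementation of the IMRPhenomTHM waveform model}, arXiv:2611.08596.
\bibitem{Begnoni} A.~Begnoni, \emph{phenjax: the IMRPhenomT waveform family in JAX for accelerated analyses on CPUs and GPUs}, arXiv:2611.34747.
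\bibitem{FEW} M.~L.~Katz \emph{et al.}, Phys. Rev. D \textbf{104}, 064047 (2021).
\bibitem{TDIfly} N.~J.~Cornish and T.~B.~Littenberg, \emph{TDI on the fly}, arXiv:2506.08093.
\bibitem{Cornish26} N.~J.~Cornish, \emph{Time-frequency analysis for LISA: Fast waveform templates}, arXiv:2609.28316.
\bibitem{LLOID} K.~Cannon \emph{et al.}, Astrophys. J. \textbf{748}, 136 (2012).
\bibitem{Vinciguerra} S.~Vinciguerra, J.~Veitch and I.~Mandel, Class. Quantum Grav. \textbf{34}, 115006 (2017).
\bibitem{Morisaki} S.~Morisaki, Phys. Rev. D \textbf{104}, 044062 (2021).
\bibitem{Valencia} J.~Valencia and S.~Husa, arXiv:2505.09600.
\bibitem{Sharma} N.~Sharma, A.~Vijaykumar and P.~Kumar, arXiv:2601.11239.
\bibitem{Trefethen} L.~N.~Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, Philadelphia, 2013).
\bibitem{Wavetable} R.~Bristow-Johnson, \emph{Wavetable synthesis 101, a fundamental perspective}, 101st Audio Engineering Society Convention (1996).
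\bibitem{Thielemann} H.~Thielemann, \emph{Untangling phase and time in monophonic sounds}, arXiv:0911.5171.
\bibitem{Roth} K.~F.~Roth, J. London Math. Soc. \textbf{28}, 104 (1953).
\bibitem{Gowers} W.~T.~Gowers, Geom. Funct. Anal. \textbf{8}, 529 (1998).
\bibitem{XPHM} G.~Pratten \emph{et al.}, arXiv:2004.06503, Sec.~IV\,A and App.~G.
\bibitem{Newman} D.~J.~Newman, Michigan Math. J. \textbf{11}, 11 (1964).
\end{thebibliography}

\end{document}
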